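\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\uu}{U_{r,s}(\fg)}
\newcommand{\UU}{U_{r,s}(\widehat{\fg})}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hR}{\hat{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Two-parameter $R$-matrices via triangularity and interpolation]
{Two-Parameter $R$-Matrices of Classical Types:\\ Triangularity and Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, uniform in types $B_n$, $C_n$, $D_n$, of the formulas of Martin and Tsymbaliuk for the finite and affine $R$-matrices of two-parameter quantum groups on the first fundamental representation $V$. The finite $R$-matrix is read off as the triangular part of a skein relation, which we prove before the matrix is known. The affine intertwining equation is cubic in the spectral parameter, and we check it at four points. The proof uses no decomposition of $V\otimes V$, no PBW bases, and no one-parameter $R$-matrix.
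\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $\fg$ be an orthogonal or symplectic Lie algebra, and let $V$ be the first fundamental representation of the quantum group $U_q(\fg)$. Two operators on $V\otimes V$ underlie the RTT presentations of $U_q(\fg)$ and of its affinization. One is the braiding $\hR$, see~\cite{FRT}. The other is the trigonometric $R$-matrix $\hR(z)$ of~\cite{Jim,Ba}, which solves the Yang--Baxter equation with a spectral parameter.

For the two-parameter quantum groups $\uu$, the analogous operators were found in type $A$ in~\cite{BW2,JL}. In types $B$, $C$, $D$ they are the main results of Martin and Tsymbaliuk, \cite[Theorems~4.4--4.6 and 6.11--6.13]{MT1}. The proof in~\cite{MT1} decomposes $V\otimes V$ into irreducibles, computes eigenvalues on highest weight vectors, and checks the intertwining equations by expanding them in matrix units. A second proof of the finite formulas given there multiplies out a factorization of the universal $R$-matrix, which rests on orthogonal PBW bases. In~\cite{MT2}, the same authors showed that $\uu$ and its $R$-matrices are bicharacter twists of their one-parameter versions. This shortens the proof, but takes the one-parameter matrices as its input.

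Those matrices can in turn be obtained in several ways. The tensor product graph method~\cite{ZGB,DGZ} and the $q$-character method~\cite{DM} express $\hR(z)$ through projectors onto the summands of $V\otimes V$, which then have to be converted to matrix units. Yang--Baxterization~\cite{Jo,GWX} builds $\hR(z)$ from a known $\hR$, and leaves the intertwining property to be checked. See also~\cite{HT} for the orthosymplectic case and~\cite{KMS} for an approach through Hasse diagrams.

In this note, we prove the theorems of~\cite{MT1} directly, from two observations. Let $\tau$ be the flip of $V\otimes V$. The first observation is that $\hR\tau$ is lower triangular and $\hR^{-1}\tau$ is upper triangular, with known diagonals. Thus, $\hR$ is determined by $\hR-\hR^{-1}$. This difference is easy to find. On nonzero weight spaces it is a scalar, by the Cayley--Hamilton theorem for $2\times2$ matrices, and what remains takes values in the line spanned by an invariant vector $\bt\in V\otimes V$. The outcome is
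\begin{equation}\label{eq:skein-intro}
 \hR-\hR^{-1}=(q-q^{-1})(K-\Id),
\end{equation}
where $K$ is an explicit operator of rank one and $q$ is a power of $r/s$.

The second observation concerns the intertwining equation for the affine generator $e_0$, which has degree three in $z$. At the points $z=0,\infty,1$ and one more point $\xi$, the operator $\hR(z)$ is proportional to $\hR$, $\hR^{-1}$, $\Id$ and $K$, respectively, and in each case the equation is immediate. The only computation that depends on the type is a list of two-term relations between the coordinates of $\bt$.

Several ingredients are classical. Relation~\eqref{eq:skein-intro} is the Kauffman skein relation of the Birman--Murakami--Wenzl algebra~\cite{BiW,Mu,Tu,We}. It is usually deduced from the explicit matrix or from its spectral decomposition, whereas we deduce the matrix from it. The closest antecedent of our affine argument is~\cite[(3.19)--(3.21)]{DGZ}, where the equations at $z=0,\infty,1$ are used to derive the recursion of the tensor product graph. Adding the point $\xi$, which comes from the familiar duality between evaluation modules (cf.~\cite{FR}), lets us dispense with projectors, Casimir eigenvalues, and the universal affine $R$-matrix. Finally, the passage from $e_0$ to $f_0$, to uniqueness, and to the Yang--Baxter equation follows Jimbo~\cite[Propositions~1--3]{Jim}; we include a proof in our setting.

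From~\cite{MT1} we take only the algebras and modules that the theorems are about. The one further fact we quote about them is the existence of the braiding, Theorem~\ref{thm:universal}, which is presupposed by the statement of the finite formulas. We neither use nor reprove the PBW factorization of~\cite[Section~5]{MT1}.

\subsection{Outline}

The paper is organized as follows:
\begin{itemize}
\item In Section~\ref{sec:notation}, we fix notation that treats the three series simultaneously.
\item In Section~\ref{sec:repr}, we recall the module $V$ and find the invariant vector $\bt$, see Lemma~\ref{lem:t}.
\item In Section~\ref{sec:finite}, we compute $\hR$, see Theorem~\ref{thm:finite}. The key step is Proposition~\ref{prop:skein}.
\item In Section~\ref{sec:affine}, we show that $\hR(z)$ is the unique intertwiner of evaluation modules up to a scalar, and that it solves the Yang--Baxter equation, see Theorem~\ref{thm:affine}.
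\end{itemize}

\section{Notations and definitions}\label{sec:notation}

Let $r,s$ be indeterminates and let $\BK\supset\BC(r,s)$ be an algebraically closed field. We fix square roots of $r$ and $s$ in $\BK$.

\subsection{Classical types}

Let $\Lambda=\bigoplus_{i=1}^n\BZ\ve_i$, with the form $(\ve_i,\ve_j)=d\,\delta_{ij}$. The simple roots are $\alpha_k=\ve_k-\ve_{k+1}$ for $k<n$, together with $\alpha_n$, where:
\[
\begin{array}{c|c|c|c|c|c}
 \text{type} & \fg & N & d & \alpha_n & \text{rank}\\ \hline
 B_n & \mathfrak{so}_{2n+1} & 2n+1 & 2 & \ve_n & n\ge1\\
 C_n & \mathfrak{sp}_{2n} & 2n & 1 & 2\ve_n & n\ge1\\
 D_n & \mathfrak{so}_{2n} & 2n & 1 & \ve_{n-1}+\ve_n & n\ge2
\end{array}
\]
For $1\le i\le N$, put $i'=N+1-i$, and extend the notation $\ve_i$ by requiring $\ve_{i'}=-\ve_i$. In particular, $\ve_{n+1}=0$ in type $B_n$. Set
\[
 q=(r/s)^{d/2},\qquad p=(rs)^{d/2},\qquad\text{so that}\qquad pq=r^d,\quad pq^{-1}=s^d .
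\]
Let $\chi\colon\Lambda\times\Lambda\to\BK^\times$ be the bicharacter given for $1\le i,j\le n$ by
\[
 \chi(\ve_i,\ve_j)=p^{-1}\ \ (i<j),\qquad \chi(\ve_i,\ve_i)=q^{-1},\qquad \chi(\ve_i,\ve_j)=p\ \ (i>j).
\]
This is the function denoted by $f(\lambda,\mu)=(\omega'_\mu,\omega_\lambda)^{-1}$ in~\cite[Section~5.4]{MT1}. Write $\chi_{ij}=\chi(\ve_i,\ve_j)$ for $1\le i,j\le N$. Then
\begin{equation}\label{eq:chi}
 \chi_{ij}\chi_{ji}=1\ \ (j\ne i,i'),\qquad \chi_{ii}=q^{-1},\ \ \chi_{ii'}=q\ \ (i\ne i'),\qquad \chi_{ii}=1\ \ (i=i').
\end{equation}

\subsection{Two-parameter quantum groups}

The $\BK$-algebra $\uu$ has generators $e_k$, $f_k$, $\omega_k^{\pm1}$, $(\omega'_k)^{\pm1}$ with $1\le k\le n$. The elements $\omega_k,\omega'_l$ all commute, and
\begin{equation}\label{eq:relations}
\begin{gathered}
 \omega_ke_l=\chi(\alpha_k,\alpha_l)^{-1}e_l\omega_k,\qquad \omega_kf_l=\chi(\alpha_k,\alpha_l)f_l\omega_k,\\
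 \omega'_ke_l=\chi(\alpha_l,\alpha_k)e_l\omega'_k,\qquad \omega'_kf_l=\chi(\alpha_l,\alpha_k)^{-1}f_l\omega'_k,\\
 [e_k,f_l]=\delta_{kl}\,\frac{\omega_k-\omega'_k}{r_k-s_k},
\end{gathered}
\end{equation}
where $r_k=r^{(\alpha_k,\alpha_k)/2}$ and $s_k=s^{(\alpha_k,\alpha_k)/2}$. One also imposes the Serre relations of~\cite[Section~2.1]{MT1}, which play no role below. This is a Hopf algebra, in which $\omega_k,\omega'_k$ are grouplike and
\begin{equation}\label{eq:coproduct}
 \Delta(e_k)=e_k\otimes1+\omega_k\otimes e_k,\qquad \Delta(f_k)=1\otimes f_k+f_k\otimes\omega'_k .
\end{equation}
We write $U^+$ and $U^-$ for the subalgebras generated by the $e_k$ and by the $f_k$. They are graded by $\deg e_k=\alpha_k$ and $\deg f_k=-\alpha_k$.

\section{Column-vector representations}\label{sec:repr}

\subsection{First fundamental representations}

Let $V=\BK^N$, with basis $v_1,\dots,v_N$ and matrix units $E_{ij}$, and give $v_i$ the weight $\ve_i$. The action $\rho$ of $\uu$ on $V$ from~\cite[Section~3.1]{MT1} reads as follows. For all $k$,
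\begin{equation}\label{eq:cartan}
 \rho(\omega_k)v_i=\chi(\alpha_k,\ve_i)^{-1}v_i,\qquad \rho(\omega'_k)v_i=\chi(\ve_i,\alpha_k)v_i .
\end{equation}
For $k<n$,
\[
 \rho(e_k)=E_{k,k+1}-E_{(k+1)',k'},\qquad \rho(f_k)=E_{k+1,k}-(rs)^{-d}E_{k',(k+1)'} .
\]
For $k=n$,
\begin{alignat*}{3}
 &B_n\colon\quad &\rho(e_n)&=E_{n,n+1}-E_{n+1,n'}, &\rho(f_n)&=(r^{-1}+s^{-1})(E_{n+1,n}-E_{n',n+1}),\\
 &C_n\colon &\rho(e_n)&=E_{nn'}, &\rho(f_n)&=(rs)^{-1}E_{n'n},\\
 &D_n\colon &\rho(e_n)&=(rs)^{-1}E_{n-1,n'}-E_{n,(n-1)'},\qquad &\rho(f_n)&=E_{n',n-1}-E_{(n-1)',n}.
\end{alignat*}
We often omit $\rho$. Note that $e_k$ is strictly upper triangular and has weight $\alpha_k$, while $f_k$ is strictly lower triangular and has weight $-\alpha_k$.

\subsection{The invariant vector}

Define $t_1,\dots,t_N$ by the following formulas, in which $1\le i\le n$:
\begin{equation}\label{eq:t}
\begin{aligned}
 &B_n\colon\quad t_i=s^{2(i-n)-1}, && t_{i'}=r^{2(i-n)-1},\qquad t_{n+1}=s^{-1},\\
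 &C_n\colon\quad t_i=s^{i-n-1}, && t_{i'}=-r^{i-n-1},\\
 &D_n\colon\quad t_i=s^{i-n}, && t_{i'}=r^{i-n}.
\end{aligned}
\end{equation}
Define a vector $\bt\in V\otimes V$, a functional $\varphi$ on $V\otimes V$, and an operator $K\colon x\mapsto\varphi(x)\bt$ by
\[
 \bt=\sum_{i=1}^N t_i\,v_{i'}\otimes v_i,\qquad \varphi(v_j\otimes v_l)=\delta_{lj'}\,t_j^{-1},\qquad
 K=\sum_{i,j=1}^N t_it_j^{-1}E_{i'j}\otimes E_{ij'} .
\]

One elementary identity will serve in both the finite and the affine case. Let $e=\sum e_{ij}E_{ij}$ be any matrix, let $\omega=\sum\omega(j)E_{jj}$ satisfy $\omega(j)\omega(j')=1$, and let $c\in\BK$. For $y=\sum y_i\,v_{i'}\otimes v_i$, the coefficient of $v_{j'}\otimes v_i$ in $(e\otimes1+c\,\omega\otimes e)y$ is $e_{j'i'}y_i+c\,\omega(j')e_{ij}y_j$. Hence
\begin{equation}\label{eq:two-term}
 (e\otimes1+c\,\omega\otimes e)\,y=0\quad\Longleftrightarrow\quad
 \omega(j)\,e_{j'i'}\,y_i+c\,e_{ij}\,y_j=0\ \text{ for all } i,j .
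\end{equation}

\begin{Lemma}\label{lem:t}
The vectors of weight zero in $V\otimes V$ that are annihilated by $e_1,\dots,e_n$ are the multiples of $\bt$.
\end{Lemma}

\begin{proof}
Apply~\eqref{eq:two-term} with $e=e_k$, $\omega=\omega_k$, $c=1$. Each nonzero entry of $e_k$ gives one equation. For $k<n$, these are
\[
 y_{k+1}=s^dy_k,\qquad y_{(k+1)'}=r^dy_{k'},
\]
and for $k=n$ they are
\begin{align*}
 &B_n\colon\quad y_{n+1}=y_n,\qquad y_{n'}=r^{-1}s\,y_{n+1},\\
 &C_n\colon\quad y_{n'}=-r^{-1}s\,y_n,\\
 &D_n\colon\quad y_{n'}=s\,y_{n-1},\qquad y_{(n-1)'}=r^{-1}y_n .
\end{align*}
They determine every $y_i$ from $y_1$, and~\eqref{eq:t} is a solution.
\end{proof}

\section{$R$-matrices}\label{sec:finite}

\subsection{Universal construction}

For a nonzero sum $\mu$ of simple roots, let $\Theta_\mu\in U^-_{-\mu}\otimes U^+_\mu$ be the canonical tensor of the Hopf pairing (see~\cite[Sections~2.2 and~4.1]{MT1}), and put $\Theta=1+\sum_\mu\Theta_\mu$. Define operators on $V\otimes V$ by $\tau(v_i\otimes v_j)=v_j\otimes v_i$ and $\widetilde\chi(v_i\otimes v_j)=\chi_{ij}\,v_i\otimes v_j$.

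\begin{Theorem}[{\cite[Section~3]{BGH}, cf.~\cite[Section~4]{BW1}}]\label{thm:universal}
The operator $\hR=\Theta\circ\widetilde\chi\circ\tau$ is an automorphism of the $\uu$-module $V\otimes V$.
\end{Theorem}

Apart from this theorem, all we need to know about $\Theta_\mu$ is that it lies in $U^-_{-\mu}\otimes U^+_\mu$. In particular, $\hR$ preserves weights.

\subsection{Explicit $R$-matrices}

Our first goal is the following result, which combines \cite[Theorems~4.4--4.6]{MT1}.

\begin{Theorem}[types $B_n$, $C_n$, $D_n$]\label{thm:finite}
We have
\begin{equation}\label{eq:R}
 \hR=\sum_{i,j=1}^N\chi_{ij}\,E_{ij}\otimes E_{ji}
 -(q-q^{-1})\sum_{i>j}E_{ii}\otimes E_{jj}
 +(q-q^{-1})\sum_{i<j}t_it_j^{-1}E_{i'j}\otimes E_{ij'} .
\end{equation}
\end{Theorem}

\begin{Remark}\label{rem:match}
To obtain the three formulas as printed in~\cite{MT1}, separate the terms with $j\in\{i,i'\}$. In the first sum, these are given by~\eqref{eq:chi}. In the other two sums, they combine into
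\[
 (q-q^{-1})\sum_{i=1}^n\bigl(t_it_{i'}^{-1}-1\bigr)E_{i'i'}\otimes E_{ii},\qquad\text{where}\quad q-q^{-1}=(r^d-s^d)(rs)^{-d/2}.
\]
For $j\ne i,i'$, let $\sigma_i\in\{0,\pm1\}$ be the sign of $i-i'$. Then $\chi_{ij}$ equals $p^{\sigma_i\sigma_j}$ if $i$ lies between $j$ and $j'$, and $p^{-\sigma_i\sigma_j}$ otherwise. This is the constant $a_{ij}$ of~\cite{MT1}, and our $t_i$ are the same as there.
\end{Remark}

\subsection{Proof of the explicit formula}

Order the basis $\{v_i\otimes v_j\}$ lexicographically.

\begin{Lemma}\label{lem:triangular}
The operator $\hR\tau$ is lower triangular, and $\hR^{-1}\tau$ is upper triangular. Their diagonal entries at $v_i\otimes v_j$ are $\chi_{ij}$ and $\chi_{ji}^{-1}$, respectively.
\end{Lemma}

\begin{proof}
On $V\otimes V$, the operator $\Theta-1$ is a sum of terms $L\otimes M$ with $L$ strictly lower and $M$ strictly upper triangular. Such sums form a nilpotent algebra, so $\Theta^{-1}-1$ has the same form. Now $L\otimes M$ increases the first index of a basis vector, while $\tau(L\otimes M)\tau=M\otimes L$ decreases it. The claim follows from $\hR\tau=\Theta\widetilde\chi$ and $\hR^{-1}\tau=(\tau\widetilde\chi^{-1}\tau)(\tau\Theta^{-1}\tau)$.
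\end{proof}

\begin{Proposition}\label{prop:skein}
We have $\hR-\hR^{-1}=(q-q^{-1})(K-\Id)$.
\end{Proposition}

\begin{proof}
The operator $X=\hR-\hR^{-1}+(q-q^{-1})\Id$ preserves weights and commutes with $\uu$. We must show that $X=(q-q^{-1})K$.

\emph{Nonzero weights.} The weight spaces of nonzero weight are
\[
 W_{ij}=\operatorname{span}\{v_i\otimes v_j,\ v_j\otimes v_i\},\qquad i+j\ne N+1 .
\]
We use Lemma~\ref{lem:triangular} and~\eqref{eq:chi}. On $W_{ii}$, we have $\hR=q^{-1}$, so $X=0$. On $W_{ij}$ with $i\ne j$, we have $\det\hR=-\chi_{ij}\chi_{ji}=-1$, so $\hR-\hR^{-1}$ is a scalar by the Cayley--Hamilton theorem. Thus, $X$ acts on each $W_{ij}$ by a scalar $c_{ij}=c_{ji}$, and $c_{ii}=0$.

Write $j\to l$ if $e_kv_j$ is a nonzero multiple of $v_l$ for some $k$; then $l<j$. In this case,
\[
 \Delta(e_k)(v_i\otimes v_j)=e_kv_i\otimes v_j+\omega_kv_i\otimes e_kv_j
\]
is a nonzero vector of weight $\ve_i+\ve_l$. As $X$ commutes with $\Delta(e_k)$, we get $c_{ij}=c_{il}$ whenever both are defined. Every index other than $1$ is the source of an arrow, and every index other than $N$ is the target of one. If $i+j<N+1$, following arrows in either index decreases $i+j$ and leads to $(1,1)$. If $i+j>N+1$, following them backwards increases $i+j$ and leads to $(N,N)$. Neither path meets $i+j=N+1$, so all $c_{ij}$ vanish. Hence $X$, like $K$, is zero on all nonzero weight spaces.

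\emph{Weight zero.} The vector $\Delta(e_k)(v_j\otimes v_{j'})$ has weight $\alpha_k\ne0$, so $X$ annihilates it. Therefore, every $e_k$ annihilates $X(v_j\otimes v_{j'})$, and $X(v_j\otimes v_{j'})=x_j\bt$ for some $x_j\in\BK$ by Lemma~\ref{lem:t}. The coefficient of $v_{j'}\otimes v_j$ in this vector is a diagonal entry of $X\tau$. So Lemma~\ref{lem:triangular} and~\eqref{eq:chi} give
\[
 x_jt_j=\chi_{j'j}-\chi_{jj'}^{-1}+(q-q^{-1})\delta_{jj'}=q-q^{-1},
\]
both for $j\ne j'$ and for $j=j'$. Thus $X(v_j\otimes v_{j'})=(q-q^{-1})t_j^{-1}\bt$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{prop:skein},
\[
 \hR\tau-\hR^{-1}\tau=(q-q^{-1})\sum_{i,j}\bigl(t_it_j^{-1}E_{i'j'}\otimes E_{ij}-E_{ij}\otimes E_{ji}\bigr).
\]
By Lemma~\ref{lem:triangular}, $\hR\tau$ is the sum of $\widetilde\chi$ and the strictly lower triangular part of the right-hand side. That part consists of the first terms with $i<j$ and the second terms with $i>j$. Multiplying on the right by $\tau$ gives~\eqref{eq:R}.
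\end{proof}

\section{$R$-matrices with a spectral parameter}\label{sec:affine}

As in~\cite[Section~6]{MT1}, we now assume $n\ge2$ in types $B_n$, $C_n$ and $n\ge3$ in type $D_n$.

\subsection{Quantum affine algebras and evaluation modules}

Let $\theta$ be the highest root: $\theta=\ve_1+\ve_2$ in types $B_n$, $D_n$, and $\theta=2\ve_1$ in type $C_n$. Put $\alpha_0=-\theta\in\Lambda$. The algebra $\UU$ of~\cite[Section~6.1]{MT1} has generators $e_k,f_k,\omega_k^{\pm1},(\omega'_k)^{\pm1}$ for $0\le k\le n$. They satisfy~\eqref{eq:relations} and Serre relations, and their coproducts are as in Section~\ref{sec:notation}. It also has grouplike central generators $\gamma,\gamma'$ and grouplike degree generators $D,D'$.

Fix $a,b\in\BK$ with $ab=(rs)^{-d}$, which is the hypothesis of~\cite[Theorems~6.11--6.13]{MT1}. The evaluation module $V(u)$, with action $\rho_u$, extends the $\uu$-module $V$ as follows. The elements $\gamma,\gamma'$ act by $1$, the elements $\omega_0,\omega'_0$ act by~\eqref{eq:cartan} with $k=0$, and
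\[
 \rho_u(e_0)=au\,\mathsf e,\qquad \rho_u(f_0)=bu^{-1}\mathsf f,
\]
where
\begin{alignat*}{3}
 &B_n,\ D_n\colon\quad &\mathsf e&=E_{1'2}-(rs)^dE_{2'1},\qquad &\mathsf f&=E_{21'}-E_{12'},\\
 &C_n\colon &\mathsf e&=E_{1'1}, &\mathsf f&=E_{11'}.
\end{alignat*}
The matrices $\mathsf e$ and $\mathsf f$ have weights $-\theta$ and $\theta$. We treat $u$ as an indeterminate, so that $V(u)=V[u,u^{-1}]$, and $D,D'$ multiply $Vu^m$ by $r_0^m,s_0^m$. If $D,D'$ are omitted, then $u$ may be specialized to any nonzero scalar. We write $\Delta_{u,v}=(\rho_u\otimes\rho_v)\circ\Delta$.

\subsection{Affine $R$-matrices}

Let $\xi=(s/r)^{2n-1}$, $(s/r)^{n+1}$, $(s/r)^{n-1}$ in types $B_n$, $C_n$, $D_n$, respectively, and define
\begin{equation}\label{eq:Rz}
 \hR(z)=q^{-1}(z-1)(z-\xi)\,\hR+(1-q^{-2})\,z\bigl((z-\xi)\,\Id-(z-1)K\bigr).
\end{equation}
Substituting~\eqref{eq:R} and collecting terms, we get
\begin{align*}
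 \hR(z)={}&(z-q^{-2})(z-\xi)\sum_{i\ne i'}E_{ii}\otimes E_{ii}
 +q^{-1}(z-1)(z-\xi)\sum_{j\ne i,i'}\chi_{ij}E_{ij}\otimes E_{ji}\\
 &+(1-q^{-2})(z-\xi)\Biggl(\sum_{i>j}^{j\ne i'}E_{ii}\otimes E_{jj}+z\sum_{i<j}^{j\ne i'}E_{ii}\otimes E_{jj}\Biggr)
 +\sum_{i,j}b_{ij}(z)E_{i'j}\otimes E_{ij'},
\end{align*}
where
\[
 b_{ij}(z)=\begin{cases}
 (q^{-2}z-\xi)(z-1) & \text{if } i=j\ne i',\\
 q^{-1}(z-1)(z-\xi)+(q^{-2}-1)(\xi-1)z & \text{if } i=j=i',\\
 (q^{-2}-1)\bigl(\xi t_it_j^{-1}(z-1)-\delta_{ij'}(z-\xi)\bigr) & \text{if } i<j,\\
 (q^{-2}-1)\,z\bigl(t_it_j^{-1}(z-1)-\delta_{ij'}(z-\xi)\bigr) & \text{if } i>j.
 \end{cases}
\]
By Remark~\ref{rem:match}, these are exactly the operators of~\cite[Theorems~6.11--6.13]{MT1}. Those theorems are parts (a) and (b) of the following result.

\begin{Theorem}[types $B_n$, $C_n$, $D_n$]\label{thm:affine}\hfill
\begin{enumerate}
\item[(a)] For all $x\in\UU$, we have
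\begin{equation}\label{eq:intertwine}
 \hR(u/v)\,\Delta_{u,v}(x)=\Delta_{v,u}(x)\,\hR(u/v).
\end{equation}
\item[(b)] The Yang--Baxter equation holds on $V^{\otimes3}$:
\begin{equation}\label{eq:YB}
 \hR_{12}(v/w)\hR_{23}(u/w)\hR_{12}(u/v)=\hR_{23}(u/v)\hR_{12}(u/w)\hR_{23}(v/w).
\end{equation}
Equivalently, $R(z)=\hR(z)\tau$ satisfies
\[
 R_{12}(v/w)R_{13}(u/w)R_{23}(u/v)=R_{23}(u/v)R_{13}(u/w)R_{12}(v/w).
\]
\item[(c)] Every matrix over $\BK(u,v)$ that intertwines $\Delta_{u,v}$ with $\Delta_{v,u}$ is a scalar multiple of $\hR(u/v)$.
\end{enumerate}
\end{Theorem}

\subsection{Proof of the explicit formula}

Put $A=\mathsf e\otimes1$ and $B=\omega_0\otimes\mathsf e$. For $z=u/v$, we have
\[
 \Delta_{u,v}(e_0)=av\,(zA+B),\qquad \Delta_{v,u}(e_0)=av\,(A+zB).
\]

\begin{Lemma}\label{lem:AB}\hfill
\begin{enumerate}
\item[(a)] $\hR B=A\hR$.
\item[(b)] $(A+\xi B)K=0$ and $K(\xi A+B)=0$.
\end{enumerate}
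\end{Lemma}

\begin{proof}
(a) If $x,y\in V$ have weights $\lambda,\mu$, then
\[
 \widetilde\chi\tau B(x\otimes y)=\chi(\theta,\lambda)\chi(\mu-\theta,\lambda)\,\mathsf ey\otimes x
 =\chi(\mu,\lambda)\,\mathsf ey\otimes x=A\widetilde\chi\tau(x\otimes y).
\]
Moreover, $A$ commutes with $\Theta$, because the first tensor factors of $\Theta$ lie in $U^-$ and $[e_0,f_k]=0$ for $1\le k\le n$.

(b) We first show that $(A+\xi B)\bt=0$, using~\eqref{eq:two-term} with $e=\mathsf e$, $\omega=\omega_0$, $c=\xi$. In types $B_n$, $D_n$, we have $\omega(1)=s^d$ and $\omega(2)=r^{-d}$, and the equations are
\[
 \xi t_2=s^dt_{1'},\qquad t_{2'}=\xi r^dt_1 .
\]
Both hold, since $t_2=s^dt_1$, $t_{2'}=r^dt_{1'}$ and $t_{1'}=\xi t_1$. In type $C_n$, we have $\omega(1)=r^{-1}s$, and the only equation is $r^{-1}s\,t_{1'}+\xi t_1=0$, which holds by~\eqref{eq:t}. The same equations give, for all $i,j$,
\[
 \varphi\bigl((\xi A+B)(v_j\otimes v_{i'})\bigr)=\xi\,\mathsf e_{ij}t_i^{-1}+\omega(j)\,\mathsf e_{j'i'}t_j^{-1}
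 =\frac{\omega(j)\,\mathsf e_{j'i'}t_i+\xi\,\mathsf e_{ij}t_j}{t_it_j}=0 .
\]
Since $Kx=\varphi(x)\bt$, both identities follow.
\end{proof}

\begin{Proposition}\label{prop:e0}
Equation~\eqref{eq:intertwine} holds for $x=e_0$.
\end{Proposition}

\begin{proof}
We must show that $Z(z)=\hR(z)(zA+B)-(A+zB)\hR(z)$, a polynomial of degree at most $3$, is zero. By Proposition~\ref{prop:skein}, the coefficient of $z^2$ in~\eqref{eq:Rz} is $q^{-1}\hR^{-1}$. So the coefficient of $z^3$ in $Z(z)$ is $q^{-1}(\hR^{-1}A-B\hR^{-1})$, which vanishes by Lemma~\ref{lem:AB}(a).

By~\eqref{eq:Rz}, the operators $\hR(0)$, $\hR(1)$, $\hR(\xi)$ are multiples of $\hR$, $\Id$, $K$, respectively. Hence $Z(0)=0$ by Lemma~\ref{lem:AB}(a), $Z(1)=0$ trivially, and $Z(\xi)=0$ by Lemma~\ref{lem:AB}(b). Thus, $Z(z)$ has degree at most $2$ and three distinct zeros.
\end{proof}

The remaining assertions follow from a cyclicity property, which we check in the classical limit (cf.~\cite{Jim}).

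\begin{Lemma}\label{lem:cyclic}
Over the field of rational functions $\BK(u_1,\dots,u_m)$, the vector $v_1^{\otimes m}$ generates $V(u_1)\otimes\dots\otimes V(u_m)$ under the action of $e_0,\dots,e_n$. Consequently, a linear map out of this module that intertwines $e_0,\dots,e_n$ and annihilates $v_1^{\otimes m}$ is zero.
\end{Lemma}

\begin{proof}
After dividing $e_0$ by $a$, all $e_k$ act by matrices over $\BZ[r^{\pm1},s^{\pm1},u_1,\dots,u_m]$. We need $N^m$ words in the $e_k$ whose values on $v_1^{\otimes m}$ have nonzero determinant. It suffices to find them after the specialization $r=s=1$, $u_j=j$.

There, every $\omega_k$ becomes the identity. The matrices $\rho(e_1),\dots,\rho(e_n)$ become simple root vectors $x_1,\dots,x_n$ of the simple Lie algebra $\fg\subset\mathfrak{gl}_N(\BC)$, and $\mathsf e$ becomes a lowest root vector $x_0$. So $e_0,\dots,e_n$ act on $(\BC^N)^{\otimes m}$ through the elements
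\[
 (u_1x_0,\dots,u_mx_0),\qquad (x_k,\dots,x_k)\quad(1\le k\le n)
\]
of $\fg^{\oplus m}$. Let $\mathfrak a$ be the Lie subalgebra they generate. Since $x_0$ generates $\fg$ under the operators $\operatorname{ad}x_k$, it contains $(u_1x,\dots,u_mx)$ for all $x\in\fg$. Since $[\fg,\fg]=\fg$, it contains $(u_1^lx,\dots,u_m^lx)$ for all $l\ge1$. The $u_j$ are distinct and nonzero, so $\mathfrak a=\fg^{\oplus m}$ by the Vandermonde determinant. This Lie algebra acts irreducibly on $(\BC^N)^{\otimes m}$, so the required words exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
(a) By Proposition~\ref{prop:skein}, $\hR(z)$ is a linear combination of $\hR$, $\hR^{-1}$ and $\Id$, so~\eqref{eq:intertwine} holds for $x\in\uu$. It holds for $\omega_0,\omega'_0,\gamma,\gamma'$ because $\hR(z)$ preserves weights, and for $D,D'$ because $\hR(u/v)$ is homogeneous of degree $0$ in $u,v$. It holds for $e_0$ by Proposition~\ref{prop:e0}.

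For the remaining generator, put $Y=\hR(u/v)\Delta_{u,v}(f_0)-\Delta_{v,u}(f_0)\hR(u/v)$. For $0\le k\le n$, the cases already proved give
\[
 Y\Delta_{u,v}(e_k)-\Delta_{v,u}(e_k)Y=\hR(u/v)\Delta_{u,v}([f_0,e_k])-\Delta_{v,u}([f_0,e_k])\hR(u/v)=0,
\]
since $[f_0,e_k]$ is a linear combination of $\omega_0$ and $\omega'_0$. Also $Y(v_1\otimes v_1)=0$, as $2\ve_1+\theta$ is not a weight of $V\otimes V$. Hence $Y=0$ by Lemma~\ref{lem:cyclic}.

(b) By (a), both sides of~\eqref{eq:YB} are intertwiners
\[
 V(u)\otimes V(v)\otimes V(w)\longrightarrow V(w)\otimes V(v)\otimes V(u).
\]
As $\hR(z)$ multiplies $v_1\otimes v_1$ by $(z-q^{-2})(z-\xi)$, they agree on $v_1^{\otimes3}$. So they are equal by Lemma~\ref{lem:cyclic}. The equation for $R(z)$ is~\eqref{eq:YB} multiplied on the right by the flip of the first and third factors.

(c) The element $\omega_k(\omega'_k)^{-1}$ acts on vectors of weight $\lambda$ by $(r/s)^{(\alpha_k,\lambda)}$. Hence any intertwiner preserves weights, and so preserves the line spanned by $v_1\otimes v_1$. After subtracting a multiple of $\hR(u/v)$, it annihilates this line, and Lemma~\ref{lem:cyclic} applies.
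\end{proof}

\begin{Remark}
All the arguments apply verbatim when $r$ is an indeterminate and $s=r^{-1}$. Thus, they also prove the one-parameter formulas, for the coproduct~\eqref{eq:coproduct}.
\end{Remark}

\begin{Remark}
The method also covers type $A_n$, that is, the results of~\cite{BW2,JL} recalled in \cite[Theorems~4.3 and~6.10]{MT1}. There $\chi_{ij}=s^{-1},1,r$ for $i<j$, $i=j$, $i>j$, and every weight space of $V\otimes V$ is some $W_{ij}$. The first half of the proof of Proposition~\ref{prop:skein} gives $\hR-rs^{-1}\hR^{-1}=(1-rs^{-1})\Id$, whence
\[
 \hR=\sum_{i,j}\chi_{ij}E_{ij}\otimes E_{ji}+(1-rs^{-1})\sum_{i>j}E_{ii}\otimes E_{jj}
\]
by triangularity. For $\hR(z)=\hR-zrs^{-1}\hR^{-1}$, the polynomial $Z(z)$ is only quadratic, and the points $0,1,\infty$ suffice.
\end{Remark}

\end{document}
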